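\documentclass[amsmath,amssymb,10pt,a4paper,twocolumn,prx]{revtex4-2}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newcommand{\eps}{\varepsilon}
\newcommand{\Erf}{\operatorname{Erf}}

\begin{document}

\title{Nash epidemics by completing the square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
People who fear an infection trade its cost against the cost of avoiding each other. Schnyder, Molina, Yamamoto and Turner solved an SIR model of this trade-off analytically, using Pontryagin's maximum principle. Here we derive their solution from one algebraic identity, with no Hamiltonian, multiplier fields or variational calculus. We obtain
(1) their linear law for social distancing and their closed form for the epidemic;
(2) the existence of a self-consistent solution for all parameters;
(3) their scaling laws and their expression for the utility;
(4) a proof that at most one Nash equilibrium has this closed form.
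The identity also shows that their unconditional claim of existence and uniqueness needs correcting. For a basic reproduction number of $4$ and a high infection cost, an individual gains by deviating from the analytic solution, and no strategy is a Nash equilibrium. We give one condition that is necessary, and one that is sufficient, for the solution to be an equilibrium.
\end{abstract}

\maketitle

The course of an epidemic depends on how people respond to it, and their response depends on the course they expect. Models of rational social distancing close this loop by looking for a Nash equilibrium \cite{Reluga,Fenichel}. The usual tool is the maximum principle, which couples the epidemic, running forward in time, to multiplier fields running backward.

Schnyder, Molina, Yamamoto and Turner \cite{SMYT} solved such a boundary value problem exactly. They found that equilibrium distancing is proportional to the number of infections, and they expressed the resulting epidemic through error functions. Later work treats a force of infection that also depends on the behaviour of the infectious \cite{MBE}. The closest earlier result is due to Carnehl, Fukuda and Kos \cite{CFK}. Their individuals optimise separately at each instant, which gives the same linear rule with a prescribed coefficient, and they integrate the dynamics in terms of a Gaussian integral. Existence of an equilibrium has been proved when distancing is paid for only until infection \cite{EHT}, and when uncertain individuals may adopt different strategies \cite{KLP}. Olson and Reluga \cite{OR} prove uniqueness in an SI game and review the uniqueness problem. These last three works concern different utilities.

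Here we show that the solution of Ref.~\cite{SMYT} needs no control theory. The utility is a convex exponential minus a square. Bounding the exponential by its tangent and completing the square gives the equilibrium behaviour at once. The ingredients are standard: the probability of escaping infection is used as in final size calculations \cite{Miller}, and the tangent bound is the step underlying the concave--convex procedure \cite{YR}. The whole proof is in Secs.~\ref{sec:nash} and \ref{sec:solution}.

Reference~\cite{SMYT} also asserts that the equilibrium always exists and is unique. We cannot prove this as stated, because it is false. A Nash equilibrium need not exist, and the boundary value problem, although it is solvable, can have several solutions. Section~\ref{sec:results} gives the corrected statements. As in the analytic solution of Ref.~\cite{SMYT}, there is no discounting and the time horizon is infinite.

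\section{Epidemic dynamics}

The susceptible, infected and recovered fractions obey \cite{KM}
\begin{equation}
\dot s=-ksi,\qquad \dot i=ksi-i,\qquad \dot r=i,
\label{sir}
\end{equation}
with $s+i+r=1$ and initial values $s_0,i_0>0$, $r_0\ge0$. (If $s_0i_0=0$, nobody can become infected and nobody distances.) The population's activity $k(t)$ would equal the basic reproduction number $R_0>0$ in the absence of distancing.

We write $\langle g,h\rangle=\int_0^\infty gh\,dt$ and $\|g\|^2=\langle g,g\rangle$. A \emph{strategy} is a measurable function $k\ge0$ with $\|k-R_0\|<\infty$; any other behaviour has infinite cost. Strategies that agree almost everywhere are identified.

Since $s$ and $r$ are monotone, they have limits $s_f$ and $r_f$. Also $0<i\le1$ and $\int_0^\infty i\,dt=r_f-r_0$. Hence $\|i\|<\infty$, $i\to0$, $r_f=1-s_f$, and
\begin{equation}
s_f=s_0e^{-\langle k,i\rangle}>0 .
\label{sf}
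\end{equation}

\section{Nash equilibrium behaviour}
\label{sec:nash}

An individual with strategy $\kappa$ is susceptible or infected with probabilities that start at $s_0$ and $i_0$ and satisfy
\begin{equation}
\dot\psi_s=-\kappa\psi_s i,\qquad \dot\psi_i=\kappa\psi_s i-\psi_i .
\label{psi}
\end{equation}
For an infection cost $\alpha\ge0$, the utility of Ref.~\cite{SMYT} is
\begin{equation}
U(\kappa,k)=-\alpha\int_0^\infty\psi_i\,dt-\|\kappa-R_0\|^2 .
\end{equation}
We call $k$ a \emph{Nash equilibrium} if $U(\kappa,k)\le U(k,k)$ for every strategy $\kappa$.

Adding Eqs.~\eqref{psi} gives $\int_0^\infty\psi_i\,dt=1-r_0-\psi_s(\infty)$, and the first of them gives $\psi_s(\infty)=s_0e^{-\langle\kappa,i\rangle}$. Thus
\begin{equation}
U(\kappa,k)=-\alpha(1-r_0)+\alpha s_0e^{-\langle\kappa,i\rangle}-\|\kappa-R_0\|^2 .
\label{U}
\end{equation}
Put
\begin{equation}
b=\frac{\alpha s_f}{2},\qquad \ell=R_0-bi,\qquad x=\langle k-\kappa,i\rangle .
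\end{equation}
By Eq.~\eqref{sf}, the middle term of Eq.~\eqref{U} is $2be^x$. Completing the square, we obtain
\begin{align}
U(\kappa,k)-U(k,k)={}&2b\,(e^x-1-x)\nonumber\\
&+\|k-\ell\|^2-\|\kappa-\ell\|^2 .
\label{key}
\end{align}
The first term is never negative. So at a Nash equilibrium no strategy can be closer to $\ell$ than $k$ is. The unique closest strategy is $\max(\ell,0)$, and therefore
\begin{equation}
k=\max\Big(R_0-\frac{\alpha s_f}{2}\,i,\;0\Big).
\label{law}
\end{equation}
This is the linear law of Ref.~\cite{SMYT}, with the constraint $k\ge0$ included.

We call a strategy \emph{self-consistent} if it satisfies Eq.~\eqref{law} with the $i$ and $s_f$ that it generates. For comparison only, the multiplier equations of Ref.~\cite{SMYT} have the unique solution $v_i=-\alpha$, $v_s=\alpha(s_f/s-1)$, and the optimality condition there then reads $k=\ell$. The solutions of that boundary value problem with $k\ge0$ are thus exactly the self-consistent strategies with $\ell\ge0$.

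\section{Analytic solution}
\label{sec:solution}

For the moment let $b\ge0$ be a free parameter and set $k=\max(R_0-bi,0)$. As in Refs.~\cite{KM,SMYT}, we use $r$ as the independent variable. With a prime for $d/dr$,
\begin{equation}
s'=-ks,\qquad i=1-r-s,\qquad i'=ks-1 ,
\label{rsys}
\end{equation}
and time is recovered as $t=\int_{r_0}^r d\rho/i(\rho)$.

Infections fall whenever $k=0$. Hence, if $bi_0\le R_0$, then $k=R_0-bi$ at all times. Otherwise $s=s_0$ and $i=i_0e^{-t}$ until $bi=R_0$, and we restart there, replacing $r_0$ by $1-s_0-R_0/b$.

With $a=R_0-b$ we now have $k=a+br+bs$, so $1/s$ obeys the linear equation $(1/s)'=(a+br)/s+b$. Its solution gives
\begin{gather}
s(r)=\frac{E(r)}{1/s_0+b\int_{r_0}^rE(\rho)\,d\rho},
\label{sol}\\
E(r)=\exp\big[-\tfrac12(r-r_0)\big(2a+b(r+r_0)\big)\big].
\nonumber
\end{gather}
This is the formula of Ref.~\cite{SMYT} (compare also Ref.~\cite{CFK}), since for $b>0$
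\begin{equation*}
b\int_{r_0}^rE\,d\rho=\sqrt{\frac{\pi b}{2}}\;e^{(a+br_0)^2/(2b)}
\bigg[\Erf\frac{a+b\rho}{\sqrt{2b}}\bigg]_{\rho=r_0}^{\rho=r}.
\end{equation*}

It remains to choose $b$. Continue Eqs.~\eqref{rsys} up to $r=1$, allowing $i$ to be negative. Then $s$ is positive, non-increasing in $r$ and continuous in $b$, and $i(r_0)>0>i(1)$. As long as $R_0s\ge1$ we have $i'\ge-bsi$, so $i$ cannot vanish. At any zero of $i$, therefore, $i'=R_0s-1<0$. It follows that $i$ has exactly one zero $r_f$, which is the end of the epidemic. It also follows that $\sigma(b)=1-r_f$ is continuous in $b$, with $0<\sigma(b)<\min(1,1/R_0)$. Self-consistency is the condition
\begin{equation}
b=\alpha\,\sigma(b)/2 ,
\label{root}
\end{equation}
which has a root in $[0,\alpha/2]$ by the intermediate value theorem. We have proved the following.

\medskip
\noindent\textbf{Theorem.} \emph{For all $R_0>0$, $\alpha\ge0$ and $s_0,i_0>0$, every Nash equilibrium obeys the linear law \eqref{law}. The strategies obeying this law correspond to the roots $b$ of Eq.~\eqref{root}, and at least one exists. Each has $s_f<1/R_0$, and its epidemic is given by Eq.~\eqref{sol} with $b=\alpha s_f/2$, after an initial period with $k=0$ if $bi_0>R_0$.}

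\section{Results}
\label{sec:results}

From here on we consider solutions with $bi_0\le R_0$, which are those for which the formulae of Ref.~\cite{SMYT} give $k\ge0$. Since $s_f<1/R_0$, all self-consistent solutions are of this kind when $\alpha i_0\le2R_0^2$. We study the excess cases $\eps=1/R_0-s_f$, the peak $\hat i=\max i$, and the exposure avoided by distancing,
\begin{equation}
J=b\|i\|^2=\langle R_0-k,i\rangle=R_0(r_f-r_0)+\ln\frac{s_f}{s_0}.
\label{J}
\end{equation}

\subsection*{Non-behavioural limit}

At $\alpha=0$, Eq.~\eqref{sol} reduces to $s=s_0e^{-R_0(r-r_0)}$. Let $R_0s_0>1$. Setting $s=1-r$ and $s=1/R_0$ gives, respectively, the classical values
\begin{align}
\eps^{(0)}&=\big[1+W(-s_0R_0e^{R_0(r_0-1)})\big]/R_0,\\
\hat i^{(0)}&=1-r_0-[1+\ln(s_0R_0)]/R_0,
\end{align}
where $W$ is the principal branch of the product logarithm.

\subsection*{High-infection-cost asymptote and scaling}

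Fix $R_0$ and $s_0>1/R_0$, and let $\alpha\to\infty$ with $\alpha i_0\to0$. We show in Sec.~\ref{sec:high}, without expanding any error function, that every self-consistent solution has
\begin{equation}
\eps\sim\frac{2R_0^2}{\alpha},\qquad
\hat i\sim\frac{2R_0(R_0-1/s_0)}{\alpha}.
\label{scaling}
\end{equation}
For $s_0\simeq1$ these are the scaling laws of Ref.~\cite{SMYT}. They meet the non-behavioural values at the crossover costs found there, $\alpha_s^\star=2R_0^2/\eps^{(0)}$ and $\alpha_i^\star=2R_0(R_0-1)/\hat i^{(0)}$.

\subsection*{Utility}

The cost of distancing is $\|k-R_0\|^2=bJ$, so
\begin{equation}
U(k,k)=-\alpha\big[r_f-r_0+s_fJ/2\big].
\label{value}
\end{equation}
With Eq.~\eqref{J}, this is the closed form of Ref.~\cite{SMYT}.

\subsection*{Existence and uniqueness}

When $k=\ell$, the gain \eqref{key} from deviating is
\begin{equation}
bx^2\varphi(x)-\|\kappa-k\|^2,\qquad \varphi(x)=\frac{2(e^x-1-x)}{x^2}.
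\end{equation}
The function $\varphi(x)=2\int_0^1(1-\theta)e^{\theta x}d\theta$ is increasing, with $\varphi(0)=1$.

For $\kappa=k+\lambda i$ with $\lambda>0$, the gain is $\lambda^2\|i\|^2[J\varphi(x)-1]$, and $x\to0$ as $\lambda\to0$. Hence
\begin{equation}
J\le1\quad\text{is necessary for a Nash equilibrium.}
\label{nec}
\end{equation}
For any $\kappa\ge0$ we have $x\le K\equiv\langle k,i\rangle=\ln(s_0/s_f)$, and $bx^2\le J\|\kappa-k\|^2$ by the Cauchy--Schwarz inequality. Hence
\begin{equation}
J\varphi(K)\le1\quad\text{is sufficient.}
\label{suf}
\end{equation}

In Sec.~\ref{sec:unique} we show that at most one self-consistent solution has $J\le1$. Thus \emph{at most one Nash equilibrium has $bi_0\le R_0$}. In particular, there is at most one Nash equilibrium altogether when $\alpha i_0\le2R_0^2$.

There is exactly one if, in addition, $1\le R_0\le2$ and $s_0\ge0.9$. Indeed $K\le R_0$ gives $\varphi(K)<2.2$. Also Eq.~\eqref{J} and $\ln(R_0s_f)\le R_0s_f-1$ give $J\le R_0-1-\ln(R_0s_0)<0.42$, so condition \eqref{suf} holds.

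For larger $R_0$ there may be none. In the limit of Eq.~\eqref{scaling},
\begin{equation}
J\to R_0s_0-1-\ln(R_0s_0),
\end{equation}
which exceeds $1$ when $R_0s_0\ge3.15$. No strategy is then a Nash equilibrium once $\alpha$ is large. As a direct check, take $R_0=4$ and $s_0\simeq1$. Equation~\eqref{value} gives $U\simeq-0.9517\alpha$ in this limit, whereas an individual who does not distance at all obtains $-(1-e^{-3})\alpha\simeq-0.9502\alpha$.

Section~\ref{sec:examples} gives two explicit cases, both with the initial data of Ref.~\cite{SMYT}. At $R_0=4$, $\alpha=2000$ there is no Nash equilibrium. At $R_0=10$, $\alpha=10^4$ the boundary value problem has at least three solutions.

\section{Discussion and conclusion}

The analytic solution of Ref.~\cite{SMYT} follows from the identity \eqref{key} and one linear differential equation. The argument assumes no continuity of the strategies and no boundary conditions at infinite time, and it handles the constraint $k\ge0$ directly.

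The identity also keeps the term $2b(e^x-1-x)$, which the first-order conditions do not see. This term is convex in the individual's strategy, because being careful at one time makes it more valuable to be careful at all other times. When $J>1$ it outweighs the quadratic cost. The check $\partial^2H/\partial\kappa^2<0$ made on the Hamiltonian $H$ in Ref.~\cite{SMYT} concerns one instant at a time and cannot detect this.

We have not located the exact boundary between conditions \eqref{nec} and \eqref{suf}. Nor have we settled uniqueness for equilibria that begin with total isolation, a case outside the solution of Ref.~\cite{SMYT}. Where no common strategy is an equilibrium, it would be natural to let identical individuals behave differently, as in Ref.~\cite{KLP}.

\section{Methods}

\subsection{High-infection-cost asymptote}
\label{sec:high}

Let $p=1-ks=-i'$. Then $k'=bp$ and $p'=s(k^2-bp)$. Since $0\le k\le R_0$, integrating the latter equation gives
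\begin{equation}
0\le bp(r)-bp(r_0)\,e^{-b\int_{r_0}^rs\,d\rho}\le R_0^2 .
\label{relax}
\end{equation}
Moreover $s\ge m\equiv s_0e^{-R_0}$, so $b\ge\alpha m/2\to\infty$, and $|p(r_0)|\le R_0$.

Fix $0<\eta<s_0-1/R_0$, and note that $r_f-r_0>s_0-1/R_0$. By Eq.~\eqref{relax}, $bp$ stays bounded on $[r_0+\eta,r_f]$ as $b\to\infty$. On this interval $w=k^2-bp$ obeys
\begin{equation}
w'+bsw=2k\,bp ,
\end{equation}
with bounded initial value and bounded right-hand side. Hence $w(r_f)=O(1/b)$. But $w(r_f)=R_0^2-bR_0\eps$, so $b\eps\to R_0$. Therefore $s_f\to1/R_0$, $b\sim\alpha/(2R_0)$ and $\eps\sim2R_0^2/\alpha$. These estimates are uniform in $i_0$, so by restarting as in Sec.~\ref{sec:solution} they also hold for fixed $i_0$.

For the peak, write $bi=R_0-(1-p)/s$. We have $bi_0\to0$, and at an interior maximum $p=0$, so $\limsup b\hat i\le R_0-1/s_0$. At $r=r_0+\eta$ we have $p\to0$ and $s\ge s_0e^{-R_0\eta}$, so $\liminf b\hat i\ge R_0-e^{R_0\eta}/s_0$. Letting $\eta\to0$ completes the proof of Eq.~\eqref{scaling}.

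\subsection{Uniqueness}
\label{sec:unique}

If $\alpha=0$, then $b=0$. Otherwise let $b\in(0,R_0/i_0]$ be a free parameter again; Eq.~\eqref{J} still holds, with $s_f=\sigma(b)$. Put $z=R_0\sigma<1$. The function $\sigma$ is differentiable, because Eq.~\eqref{sol} is smooth and the zero of $i$ is simple.

Differentiating $(\ln s)'=bi-R_0$ shows that $\delta=b\,\partial_b\ln s$ obeys $\delta'=bi-bs\delta$, with $\delta(r_0)=0$. Differentiating $\sigma=s(1-\sigma)$ then gives
\begin{equation}
(1-z)\frac{d\ln\sigma}{d\ln b}=\delta(r_f)=\int_{r_0}^{r_f}biG\,dr>0,
\label{elastic}
\end{equation}
where $G(r)=\exp(-b\int_r^{r_f}s\,d\rho)$. So $\sigma$ increases with $b$. By Eq.~\eqref{J} and $z<1$, so does $J$, and the values of $b$ with $J\le1$ form an interval. We claim that $\delta(r_f)<1-z$ on this interval. Then $b/\sigma(b)$ is strictly increasing there, and Eq.~\eqref{root} has at most one root with $J\le1$.

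To prove the claim, change variable to $A(r)=b\int_r^{r_f}i\,d\rho$, which ranges over $[0,J]$. Put $\gamma=ze^{1-z}\in(z,1)$. Integrating $(\ln s)'$, and using $r_f-r=s+i-\sigma$ and $e^u\ge eu$, we find
\begin{equation}
s=\sigma e^{R_0(s+i)-z-A}\ge\gamma e^{-A}(s+i).
\end{equation}
Thus $-d\ln G/dA=s/i\ge\gamma/(e^A-\gamma)$. This integrates to $G\le(1-\gamma)/(1-\gamma e^{-A})$, so for $J\le1$
\begin{equation}
\delta(r_f)=\int_0^JG\,dA\le(1-\gamma)\ln\frac{e-\gamma}{1-\gamma}.
\label{deltabound}
\end{equation}
Finally let $\tau=1-z$ and $y=(\gamma-z)/(1-\gamma)>0$. Since
\begin{equation*}
(\gamma-z)^2-2z^2(1-\gamma)=2z^2e^\tau(\sinh\tau-\tau)>0,
\end{equation*}
we have
\begin{align*}
(1-\gamma)e^y&>(1-\gamma)(1+y+y^2/2)\\
&>1-z+z^2>1-ze^{-z}=1-\gamma/e .
\end{align*}
The logarithm in Eq.~\eqref{deltabound} is therefore less than $1+y$. As $(1-\gamma)(1+y)=1-z$, the claim follows.

\subsection{Counterexamples}
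\label{sec:examples}

Take $r_0=10^{-6}$ and $i_0=3\times10^{-6}$. In both examples $R_0\ge4$ and $b\le500$, so $bi_0<R_0$ and $p(r_0)<0$. Equation~\eqref{relax} at $r=r_f$ then gives
\begin{equation}
b\,[1-R_0\sigma(b)]\le R_0^2 .
\label{finalbound}
\end{equation}

Let $R_0=4$ and $\alpha=2000$. Any self-consistent solution has $b=1000s_f<250$, so $s_f(1-4s_f)\le0.016$. This inequality fails throughout $[0.018,0.2]$, while $s_f\ge s_0e^{-4}>0.018$. Hence $0.2<s_f<0.25$, and $J>4(0.75-r_0)+\ln0.2>1.3$. By the Theorem and condition \eqref{nec}, there is no Nash equilibrium.

Let $R_0=10$ and $\alpha=10^4$, and consider $D(b)=b-5000\,\sigma(b)$. Clearly $D(0)<0$. At $b=2$ we have $J\le2\int_0^1(1-r)\,dr=1$. Equation~\eqref{J} then gives $\sigma<e^{2-10(1-r_0)}<3.4\times10^{-4}$, so $D(2)>0$. At $b=200$, Eq.~\eqref{finalbound} gives $\sigma\ge1/20$, so $D(200)<0$. Lastly $\sigma<1/10$ gives $D(500)>0$. Equation~\eqref{root} thus has at least three roots.

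\end{document}
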